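\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\W}{\bm{W}}
\newcommand{\F}{\bm{F}}
\newcommand{\Q}{\bm{Q}}
\newcommand{\z}{\bm{z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\sh}{\hat\sigma}
\newcommand{\te}{\tau_\epsilon}
\DeclareMathOperator{\tr}{tr}

\title[Restricted Spatial Regression: Sharp Comparisons]{Restricted Spatial Regression:\\ Sharp Comparisons with the Non-Spatial Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khan and Calder showed that restricted spatial regression (RSR) gives smaller posterior variances than a non-spatial model, under a hypothesis on the RSR posterior. They conjectured that it also gives more Type-S errors. We determine what holds without that hypothesis. For any proper prior on the random effect, independent of the error precision, the RSR credible intervals lie inside the non-spatial ones at every level if and only if the Bayes factor for RSR is at least one. The variance ordering fails for some data in every Gaussian RSR model, and we give matching upper and lower bounds on the worst failure. We then consider connected graphs with $n$ vertices and $O(n)$ edges, with a number of basis vectors proportional to $n$. When the data come from the RSR model or the non-spatial model, the ordering holds with probability at least $1-\exp(-cn^{1/5})$, and RSR has a strictly larger Type-S error rate for all large $n$. For each fixed graph, the conjecture fails when the true variances are small enough.

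\noindent{\sc Keywords:} Spatial Confounding; Bayes Factor; Credible Intervals; Type-S Error
\end{abstract}

\section{Introduction}

Regression analyses of areal data routinely include a spatial random effect, and adding one can change the estimated coefficients considerably. Restricted spatial regression (RSR) prevents this change by making the random effect orthogonal to the covariates \citep{RHZ,HR,HH}. The hope was that RSR would keep the point estimates of the non-spatial (NS) model and widen its intervals to reflect spatial dependence.

Later work pointed the other way. \citet{Hanks} found in simulations that RSR intervals can be too narrow. \citet{KC} proved that the RSR posterior variances are at most the NS ones, provided a posterior moment of the RSR model is small enough. On the strength of this theorem and of simulations, they conjectured that RSR has a higher Type-S error rate than the NS model even when RSR is correctly specified. \citet{Taylor} extended the theorem to two random effects under a hypothesis of the same kind, and \citet{ZV} compared the corresponding frequentist intervals. The review of \citet{Pim} takes the comparisons of Khan and Calder and of Zimmerman and Ver Hoef as the main theoretical case against RSR. \citet{Bradley} discusses other uses of the model.

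In this paper we remove the moment hypothesis. We first show that the Bayes factor determines whether the credible intervals are nested at all levels. We then show that the variance ordering is false as a statement about all data sets, and we find the bound that replaces it. Finally, we prove that on large sparse graphs the ordering holds with very high probability under either model. This establishes the Type-S conjecture for such graphs.

Section~\ref{sec:back} reviews the models and the existing comparisons. Section~\ref{sec:res} presents our results, and Section~\ref{sec:disc} discusses their limits. Conditions and notation are collected in Appendix A and proofs in Appendix B.

\section{Background}\label{sec:back}

\subsection{Restricted Spatial Regression Models}
An RSR model for Gaussian data has the form
\[
\Y=\X\bm\beta+\W\bm\delta+\bm\epsilon,\qquad \bm\epsilon\sim N(\bm0,\te^{-1}\bm I),\qquad \X^T\W=\bm0,
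\]
where $\X$ is $n\times p$ and $\W$ is $n\times q$. The NS model omits $\W\bm\delta$. In both models $\bm\beta$ has a flat prior and $\te$ has a gamma prior with shape $a_\epsilon$ and scale $b_\epsilon$. Usually $\bm\delta\mid\tau_s\sim N(\bm0,(\tau_s\F)^{-1})$, and $\tau_s$ has an independent gamma prior with shape $a_s$ and scale $b_s$.

For areal data, $\F=\W^T\Q\W$, where $\Q$ is the Laplacian of the neighborhood graph. The model of \citet{RHZ} (RHZ) takes $q=n-p$. The model of \citet{HH} (HH) uses eigenvectors of the Moran operator, with $q\approx0.1n$ recommended.

Let $\hat{\bm\beta}$ be the least squares estimate, $\z=\Y-\X\hat{\bm\beta}$, and
\[
m=n-p,\qquad k=a_\epsilon+m/2,\qquad s=b_\epsilon^{-1}+\|\z\|^2/2,\qquad \sh=s/k .
\]
As in \citet{KC}, the letter $\sigma$ denotes a variance. In both models, $\bm\beta\mid\te,\Y\sim N(\hat{\bm\beta},(\te\X^T\X)^{-1})$. Hence
\[
U=(\beta_j-\hat\beta_j)\big/\sqrt{[(\X^T\X)^{-1}]_{jj}}
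\]
has a symmetric posterior distribution that does not depend on $j$. The equal-tailed $1-\alpha$ credible interval for $\beta_j$ is $\{|U|\le w(\alpha)\}$ for some half-width $w(\alpha)$. Under the NS model, $U/\sqrt{\sh}$ has a $t$ distribution with $2k$ degrees of freedom. We compare the models through
\[
\rho=\frac{\mathrm{Var}_{RSR}(\beta_j\mid\Y)}{\mathrm{Var}_{NS}(\beta_j\mid\Y)}
\qquad\text{and}\qquad
\ell(\alpha)=\frac{w_{RSR}(\alpha)}{w_{NS}(\alpha)} .
\]
The RSR interval is contained in the NS interval exactly when $\ell(\alpha)\le1$.

\subsection{Existing Comparisons with the Non-Spatial Model}
Let $r=\tau_s/\te$. Theorem 2 of \citet{KC}, in the numbering of the arXiv version, states that $\rho\le1$ whenever
\begin{equation}\label{KC}
\E_{RSR}[r\mid\Y]\big/\E[\tau_s]<\E_{NS}[\te^{-1}\mid\Y].
\end{equation}
Checking \eqref{KC} requires fitting the RSR model, and the theorem does not say how often it holds. Nor does it concern intervals. For those, their Corollary 1 treats $p=1$ and gives $\ell(\alpha)\le1$ for sufficiently small $\alpha$, under a second condition involving normalizing constants.

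In the frequentist setting, \citet{ZV} showed that restricted models give narrower confidence intervals than the NS model. That conclusion does not transfer to the Bayesian model. The prior on $\tau_s$ adds a positive term to the posterior scale of the error variance, and this term can outweigh the reduction in the residual sum of squares; see \eqref{S} below.

\section{Consequences of the Restriction}\label{sec:res}

\subsection{The Marginal Posterior Distribution}
Let $B$ be the Bayes factor of the RSR model against the NS model, with the same flat prior on $\bm\beta$ in both. Our first result needs no Gaussian assumption on $\bm\delta$. It therefore also covers several random effects, unknown range parameters and shrinkage priors.

\begin{thm}\label{T1}
Assume A.1[1], and give $\bm\delta$ any proper prior independent of $(\bm\beta,\te)$. For every $\Y$:
\begin{enumerate}
\item $\rho\le B^{-1/k}$.
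\item As $\alpha$ decreases to $0$, $\ell(\alpha)$ is nondecreasing and converges to $B^{-1/(2k)}$.
\item The RSR intervals are contained in the NS intervals at every level if and only if $B\ge1$.
\end{enumerate}
\noindent\textit{Proof}: See Appendix Section B.1.
\end{thm}

So whenever the data favor the spatial term, adding it cannot widen any interval. Also, nesting at one level implies nesting at all lower levels. Any condition that gives nesting for all small $\alpha$ therefore gives it for every $\alpha$.

We next ask how large $\rho$ can be when nothing is assumed about the data. Let $\kappa$ be the unique positive solution of
\[
2\kappa=\tr\,(\bm I+b_s\sh\kappa\F)^{-1}.
\]
It depends on the data only through the NS residual sum of squares.

\begin{thm}\label{T2}
Under A.1[1]--A.1[2], every $\Y$ satisfies
\[
k(1-1/\rho)\le\kappa+1 .
\]
If $\W^T\Y=\bm0$, then $\rho>1$, $\ell(\alpha)>1$ for all $\alpha$, and
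\[
k(1-1/\rho)\ge\kappa-a_s-1-\kappa^2/k .
\]
\noindent\textit{Proof}: See Appendix Section B.2.
\end{thm}

Thus no model satisfying A.1[1]--A.1[2] has $\rho\le1$ for all data. When $q<m$, the condition $\W^T\Y=\bm0$ allows any residual sum of squares. If also $1\ll\kappa\ll k$, the worst case is $\rho-1\sim\kappa/k$. For areal models the bounds can be made independent of the graph.

\begin{cor}\label{C1}
Assume A.1[1]--A.1[3], and let $\nu=\{n^2/(16b_s\sh)\}^{1/3}$. For every $\Y$,
\[
k(1-1/\rho)\le2\nu+1,\qquad 2k\log\sup_\alpha\ell(\alpha)\le3\nu+\log\frac{1+\nu}{\min(a_s,1)} .
\]
On paths with $n\to\infty$ and $\sh$ fixed, there are models and data for which $k(1-1/\rho)\ge(1-o(1))\nu$ and $2k\log\sup_\alpha\ell(\alpha)\sim3\nu$.

\noindent\textit{Proof}: See Appendix Section B.3.
\end{cor}

Suppose that $p\le n/2$ and that $\sh$ is bounded away from zero. Then RSR can widen an interval by a factor of at most $1+O(n^{-1/3})$, whatever process generated the data. The exponent is optimal, and so is the constant $3$ in the second bound.

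\subsection{Implications for Coverage and Type-S Error}
We now suppose that the data are generated as
\begin{equation}\label{truth}
\Y=\X\bm\beta_0+\W\bm\delta_0+\bm\epsilon_0,\qquad \bm\delta_0\sim N(\bm0,v_0\F^{-1}),\qquad\bm\epsilon_0\sim N(\bm0,\sigma_0\bm I),
\end{equation}
with $\bm\delta_0$ and $\bm\epsilon_0$ independent. This is the RSR model if $v_0>0$ and the NS model if $v_0=0$. Let $e_{RSR}$ and $e_{NS}$ be the probabilities that the respective $1-\alpha$ intervals miss the true $j$th coefficient. When that coefficient is zero, these are the Type-S error rates.

\begin{thm}\label{T3}
Fix $\alpha\in(0,1)$, the hyperparameters and a constant $C_0\ge1$. There are $c>0$ and $n_0$, depending only on these, with the following property. Assume A.1[1]--A.1[4] and \eqref{truth}, with $n\ge n_0$, $1/C_0\le\sigma_0\le C_0$ and $0\le v_0\le C_0$. Then:
\begin{enumerate}
\item With probability at least $1-\exp(-cn^{1/5})$, both $\rho$ and $\ell(\alpha)$ are at most $1-cn^{-3/5}$.
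\item $e_{RSR}\ge e_{NS}+cn^{-3/5}$.
\item If $v_0=0$ and $q\le m/2$, the probability that \eqref{KC} holds tends to zero as $n\to\infty$.
\end{enumerate}
\noindent\textit{Proof}: See Appendix Section B.4.
\end{thm}

The theorem covers the RHZ model with $p\le n/2$, and the HH model with $q\approx0.1n$, on every connected planar graph. The covariates are arbitrary apart from the intercept, and no residual spatial dependence is needed. Part (3) exhibits a setting in which the variance ordering almost always holds while \eqref{KC} almost never does.

The simulations of \citet{KC} use a third generating model, the unrestricted intrinsic conditional autoregression (ICAR). Let $\Q^+$ be the Moore--Penrose inverse of $\Q$ and $\|\Q^+\|$ its largest eigenvalue.

\begin{cor}\label{C2}
Consider RHZ models satisfying A.1[1]--A.1[4], with $n\to\infty$. Let $\Y\sim N(\X\bm\beta_0,\sigma_0\bm I+v_0\Q^+)$ with $\sigma_0,v_0>0$ fixed. If $p\|\Q^+\|/\tr\Q^+\to0$, then for each $\alpha$ the probability that $\rho<1$ and $\ell(\alpha)<1$ tends to one. If also $\tr\Q^+/n\to\infty$, then $\rho$ and $\sup_\alpha\ell(\alpha)$ tend to zero in probability.

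\noindent\textit{Proof}: See Appendix Section B.5.
\end{cor}

Both conditions hold on square lattices with $p$ fixed, where $\|\Q^+\|\asymp n$ and $\tr\Q^+\asymp n\log n$. Our last result shows that the Type-S conjecture cannot hold for all parameter values on any one graph.

\begin{thm}\label{T4}
Fix a model satisfying A.1[1]--A.1[2], a level $\alpha$, and the ratio $v_0/\sigma_0\ge0$ in \eqref{truth}. Then $e_{RSR}/e_{NS}\to0$ as $\sigma_0\to0$.

\noindent\textit{Proof}: See Appendix Section B.6.
\end{thm}

\section{Discussion}\label{sec:disc}

The variance ordering of \citet{KC} is false for some data, but on large areal graphs the exceptions are small in size and rare under either model. The reversal in Theorem~\ref{T4} occurs when the prior on $\te$ dominates the data, and both error rates then tend to zero. On large sparse graphs with variances of ordinary size, their conjecture is correct.

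Several questions remain. Theorem~\ref{T3} does not cover $q=o(n)$, and we do not claim that its exponents are optimal. Under the ICAR generating model we prove nesting in probability, but not a strict inequality between error rates. We also do not claim that \eqref{KC} implies $B\ge1$; it remains a separate sufficient condition for $\rho\le1$. Finally, our arguments rely on Gaussian errors and do not address count data.

\appendix
\section{Conditions and Notation}

\subsection{Conditions}
\begin{enumerate}
\item $\X$ has rank $p<n$, $\X^T\W=\bm0$, the priors on $\bm\beta$ and $\te$ are those of Section 2.1, and $k>1$. (The last requirement makes the NS variance finite.)
\item $\W$ has $q\ge1$ orthonormal columns, $\F$ is symmetric and positive definite, and $(\bm\delta,\tau_s)$ has the normal--gamma prior of Section 2.1.
\item $\F=\W^T\Q\W$, where $\Q$ is the Laplacian of a connected simple graph on $n$ vertices, and $\bm1$ is in the column space of $\X$.
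\item The graph has at most $C_0n$ edges, and $q\ge n/C_0$.
\end{enumerate}

\subsection{Form of the Posterior}
Assume A.1[1]--A.1[2]. Let $\lambda_1\le\dots\le\lambda_q$ be the eigenvalues of $\F$. Put $d_i=1/\lambda_i$ for $i\le q$ and $d_i=0$ for $q<i\le m$. Multiply orthonormal eigenvectors of $\F$ by $\W$, and complete them to an orthonormal basis of the orthogonal complement of the columns of $\X$. Let $z_1,\dots,z_m$ be the coordinates of $\z$ in this basis.

For $r>0$, put $h_i=d_i/(r+d_i)$ and $g_i=h_i(2-h_i)$, and define
\[
N(r)=\sum h_i,\quad M(r)=\sum h_i(1-h_i),\quad G(r)=\sum g_iz_i^2,\quad\Delta(r)=\prod(1+d_i/r),
\]
\begin{equation}\label{S}
S(r)=\frac1{b_\epsilon}+\frac r{b_s}+\frac12\sum(1-h_i)z_i^2,\qquad J(r)=s-S(r).
\end{equation}
Note that $N(r)=\tr(\bm I+r\F)^{-1}$ is convex and decreasing, $rN(r)$ is concave, $G$ is nonincreasing, and $S$ is strictly increasing. Since $r\,dh_i/dr=-h_i(1-h_i)$, differentiating the logarithm of each summand shows that
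\begin{equation}\label{scale}
\text{$N$, $M$ and $G$ change by at most a factor $t$ when $r$ is multiplied by $t\ge1$.}
\end{equation}

Given $(\te,r)$, the $z_i$ are independent $N(0,(1+d_i/r)/\te)$. Put $K=k+a_s$. As observed by \citet{KC}, $\te\mid r,\Y$ is gamma with shape $K$ and rate $S(r)$. Hence
\begin{equation}\label{rho}
\rho=\frac{k-1}{K-1}\cdot\frac{\E[S(r)\mid\Y]}{s}.
\end{equation}
Integrating out $\te$ gives the posterior density of $\log r$, written as a function of $r$:
\begin{equation}\label{f}
f(r)=\frac{\Gamma(K)\,s^k}{\Gamma(k)\Gamma(a_s)\,b_s^{a_s}\,B}\;r^{a_s}\Delta(r)^{-1/2}S(r)^{-K}.
\end{equation}
Its logarithmic slope is
\begin{equation}\label{phi}
\phi(r)=\frac{d\log f}{d\log r}=a_s+\frac{N(r)}2-K\frac{rS'(r)}{S(r)},
\end{equation}
where
\[
rS'(r)=\frac r{b_s}+\frac12\sum h_i(1-h_i)z_i^2=\frac{G(r)}2-J(r).
\]
Because $G\le\|\z\|^2<2s$, we have $0\le rS'/S\le1$ and $|\phi|\le K$.

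\section{Proofs of Theorems}

\subsection{Proof of Theorem \ref{T1}}
\begin{proof}
Let $T=(b_\epsilon^{-1}+\|\z-\W\bm\delta\|^2/2)/s$, which is at least $1/(b_\epsilon s)$. Write $\E_0$ for expectation under the prior of $\bm\delta$. Integrating out $\bm\beta$ and $\te$ shows that $B=\E_0[T^{-k}]$, and that the posterior of $\bm\delta$ has density $T^{-k}/B$ with respect to the prior. Given $\bm\delta$ and $\Y$, $\te$ is gamma with shape $k$ and rate $sT$. By Jensen's inequality,
\[
\rho=\E[T\mid\Y]\le\E[T^k\mid\Y]^{1/k}=B^{-1/k}.
\]

For part (2) we count sign changes, in the manner of \citet{Karlin}. Let $\pi$ be the RSR posterior density of $U$. For $t>0$, let $\pi_t$ be the density of $\sqrt t\,U$ under the NS posterior. For a constant $c_k$,
\[
\pi_t(u)=c_k(st)^k(st+u^2/2)^{-k-1/2},\qquad\pi(u)=c_kB^{-1}s^k\,\E_0[(sT+u^2/2)^{-k-1/2}].
\]
With $y=st/(st+u^2/2)\in(0,1]$, this gives
\[
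\frac{\pi(u)}{\pi_t(u)}=\frac1{Bt^k}\,\E_0\big[\{1+(T/t-1)y\}^{-k-1/2}\big].
\]
The right side is convex in $y$, so $\{u\ge0:\pi(u)\le\pi_t(u)\}$ is an interval. By bounded convergence, the ratio tends to $(Bt^k)^{-1}$ as $u\to\infty$.

Let $\Psi_t(u)=\int_u^\infty(\pi-\pi_t)$, which vanishes at $0$ and at $\infty$. Suppose that $\Psi_t(u_0)>0>\Psi_t(u_1)$ with $0<u_0<u_1$. Then $\pi<\pi_t$ somewhere in $(0,u_0)$ and somewhere in $(u_1,\infty)$, while $\pi>\pi_t$ somewhere in $(u_0,u_1)$. This contradicts the interval property.

Now $\ell(\alpha)-\sqrt t$ has the sign of $\Psi_t(\sqrt t\,w_{NS}(\alpha))$. So $\ell(\alpha)>\sqrt t$ implies $\ell(\alpha')\ge\sqrt t$ for all $\alpha'<\alpha$. As $t$ is arbitrary, $\ell$ is monotone. For large $u$, $\Psi_t(u)$ is negative if $Bt^k>1$ and positive if $Bt^k<1$, which identifies the limit. Part (3) follows from part (2).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
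\begin{proof}
All expectations are under the RSR posterior. Let $\bar r=\E r$, $\bar S=\E S(r)$ and $y=K\bar r/(b_s\bar S)$. These are finite because $f(r)=O(r^{-k})$ as $r\to\infty$. Also, $f$ and $rf$ vanish at $0$ and at $\infty$, so integration by parts gives $\E\phi=0$ and $\E[r(1+\phi)]=0$.

\textbf{Upper bound.} We may assume that $\rho>1$ and $\kappa<k-1$, since otherwise the claim is trivial. By \eqref{phi} and the Cauchy--Schwarz inequality,
\[
(a_s+1)\bar r+\tfrac12\E[rN(r)]=K\,\E\frac{r^2S'}{S}\ge\frac K{b_s}\E\frac{r^2}S\ge\frac{K\bar r^2}{b_s\bar S}=y\bar r .
\]
The concavity of $rN(r)$ then gives $y\le a_s+1+N(\bar r)/2$.

Since $\rho>1$, \eqref{rho} gives $\bar S/K\ge\sh$, and so $\bar r\ge b_s\sh y$. If $y\ge\kappa$, it follows that $N(\bar r)\le N(b_s\sh\kappa)=2\kappa$. In either case, therefore, $y\le a_s+1+\kappa$. Finally, $\bar S\le s+\bar r/b_s$ can be written as $s/\bar S\ge1-y/K$. Hence
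\[
\frac1\rho\ge\frac{K-1}{K(k-1)}(k-1-\kappa)\ge\frac{k-1-\kappa}k .
\]

\textbf{Lower bound.} Suppose that $\W^T\Y=\bm0$. In the notation of Section B.1, $T>1$ almost surely. So $\rho>1$ and $\ell(\alpha)>1$.

Here $S(r)=s+r/b_s$. From $\E\phi=0$ and Jensen's inequality on each side,
\[
a_s+\tfrac12N(\bar r)\le a_s+\tfrac12\E N(r)=K\,\E\frac{r/b_s}{s+r/b_s}\le y .
\]
Put $x=y-a_s$, so that $N(\bar r)/2\le x<k$. Then $s/\bar S=(k-x)/K$ and $\bar r=b_s\sh(a_s+x)k/(k-x)$.

Note that $\kappa<q/2<k$. If $x<\kappa$, then $\bar r\le t\,b_s\sh\kappa$ with $t=(1+a_s/\kappa)/(1-\kappa/k)$, and \eqref{scale} gives $x\ge\kappa/t\ge\kappa-a_s-\kappa^2/k$. The final bound also holds if $x\ge\kappa$. By \eqref{rho}, $1/\rho\le(k-x)/(k-1)$. Since $\rho>1$,
\[
k(1-1/\rho)\ge(k-1)(1-1/\rho)\ge x-1.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{C1}}
\begin{lemma}[Spectral Estimate]\label{L1}
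Under A.1[1]--A.1[3], $N(r)\le\log\Delta(r)\le n/\sqrt r$ and $\lambda_j\ge j^2/(2n^2)$.
\end{lemma}
\begin{proof}
Take a spanning tree, with positive Laplacian eigenvalues $\mu_1\le\dots\le\mu_{n-1}$. Deleting edges decreases the Laplacian as a quadratic form, and $\W^T\bm1=\bm0$. So $\lambda_j\ge\mu_j$ by the min--max principle.

Let $e_j$ denote the $j$th elementary symmetric polynomial. \citet{ZG} and \citet{Mohar} proved that, among trees on $n$ vertices, the path maximizes every Laplacian coefficient: $e_i(\mu)\le\binom{2n-1-i}i$. Also, $e_{n-1}(\mu)=n$ by the matrix-tree theorem. Therefore
\[
e_j(1/\mu)=\frac{e_{n-1-j}(\mu)}n\le\frac1n\binom{n+j}{2j+1}\le\frac{n^{2j}}{(2j)!}.
\]
This gives $\Delta(r)\le\cosh(n/\sqrt r)$. It also gives $\mu_j^{-j}\le e_j(1/\mu)\le(en/2j)^{2j}$, and $e^2/4<2$. Lastly, $h_i\le\log(1+d_i/r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $n/\sqrt{b_s\sh}=4\nu^{3/2}$. Lemma~\ref{L1} gives $2\kappa\le4\nu^{3/2}/\sqrt\kappa$, so $\kappa\le2\nu$. The first bound follows from Theorem~\ref{T2}.

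By Theorem~\ref{T1}, the left side of the second bound is $-\log B$. Let $\te$ follow the NS posterior, whose mean is $1/\sh$. Independently, let $y=\tau_s/b_s$ follow its prior, and put $r=\tau_s/\te$. Averaging the likelihood ratio gives
\[
B=\E\Big[\Delta(r)^{-1/2}\exp\Big(\frac{\te}2\sum h_iz_i^2\Big)\Big].
\]
By Lemma~\ref{L1} and Jensen's inequality in $\te$,
\[
B\ge\E\exp\big(-\tfrac n2\sqrt{\te/\tau_s}\big)\ge\E\exp(-2\nu^{3/2}/\sqrt y)\ge e^{-2\nu}\Pr(y\ge\nu).
\]
If $a_s\ge1$, the last probability is at least $e^{-\nu}$. If $a_s<1$, Jensen's inequality and $\Gamma(a_s)\le1/a_s$ give
\[
\Pr(y\ge\nu)=\frac{e^{-\nu}}{\Gamma(a_s)}\int_0^\infty(\nu+t)^{a_s-1}e^{-t}\,dt\ge\frac{a_se^{-\nu}}{1+\nu}.
\]
This proves the second bound.

\textbf{Sharpness.} On the path, take $\X=\bm1$ and $q=\lfloor n/10\rfloor$. Let $\W$ consist of the eigenvectors of $\Q$ for the $q$ smallest positive eigenvalues, and take $\W^T\Y=\bm0$. Then $\lambda_j=4\sin^2(\pi j/2n)\le\pi^2j^2/n^2$. Uniformly for $r\asymp n^{2/3}$, Riemann sums give
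\[
N(r)\ge(1-o(1))\frac n{2\sqrt r},\qquad\log\Delta(r)\ge(1-o(1))\frac n{\sqrt r}.
\]
The first inequality implies $\kappa\ge(1-o(1))\nu$. Since $\kappa^2/k=o(\nu)$, Theorem~\ref{T2} gives the claim for $\rho$.

Fix a small $\varepsilon>0$. The event $\te\ge(1-\varepsilon)/\sh$ fails with probability at most $e^{-cn}$, for some $c>0$. On this event, for large $n$ and $\nu/4\le y\le4\nu$,
\[
\tfrac12\log\Delta(r)\ge(1-\varepsilon)\,2\nu^{3/2}/\sqrt y\ge(1-\varepsilon)(3\nu-y).
\]
The outer inequality extends to $y<\nu/4$ by monotonicity, and it is trivial for $y>4\nu$. Since $\E e^{(1-\varepsilon)y}=\varepsilon^{-a_s}$, we obtain $B\le e^{-cn}+\varepsilon^{-a_s}e^{-3(1-\varepsilon)\nu}$. As $\varepsilon$ is arbitrary, $-\log B\sim3\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
The strategy is as follows. If $\sh$ is large, then $B$ is large and Theorem~\ref{T1} applies. Otherwise we show that the posterior of $r$ avoids the region where $S(r)$ is close to $s$ or above it. This requires control of the data only for $r$ within a constant factor of $r_*$, the solution of $N(r_*)=r_*$.

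Throughout, A.1[1]--A.1[4] hold and $n$ is large. The positive constants $c$ and $C$ may change from line to line. They do not depend on $n$, the graph, the design or the data. Write $M_*=M(r_*)$.

\begin{lemma}\label{L2}
At least $cn$ of the $\lambda_j$ lie in $[c,C]$. Moreover, $r_*\le n^{2/3}$, $M_*\ge cn^{2/5}$ and $M_*^2/r_*\ge cn^{1/5}$.
\end{lemma}
\begin{proof}
We have $\tr\F\le\tr\Q\le2C_0n$. Together with Lemma~\ref{L1}, this gives $1/(32C_0^2)\le\lambda_j\le8C_0^2$ for $q/4\le j\le3q/4$. These eigenvalues give $r_*\ge cn/(1+Cr_*)$, so $r_*\ge1$, and then $M_*\ge cn/r_*$. Lemma~\ref{L1} also gives $r_*\le n/\sqrt{r_*}$, so $r_*\le n^{2/3}$.

At $r=r_*$, the indices $j>r_*/2$ contribute at least $r_*/2$ to $\sum h_j=r_*$. For those with $j\le q$, we have $r_*\lambda_j\ge r_*^3/(8n^2)$. This lower bound is at most $1/8$, so $1-h_j\ge r_*^3/(9n^2)$. Hence $M_*\ge r_*^4/(18n^2)$. To finish, use $M_*\ge cn/r_*$ if $r_*\le n^{3/5}$, and the second bound otherwise.
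\end{proof}

\begin{lemma}\label{L3}
If $S(1)\le e^n$, then $B^{-1/k}\le CS(1)/s$.
\end{lemma}
\begin{proof}
For $1/2\le r\le1$, we have $\Delta(r)^{-1/2}\ge e^{-n}$ and $S(r)\le S(1)$. Since $f$ integrates to at most one over this range, \eqref{f} gives
\[
B\ge ce^{-n}s^kS(1)^{-K}\ge ce^{-(1+a_s)n}\{s/S(1)\}^k.
\]
Now use $k\ge n/(2C_0)$.
\end{proof}

\begin{lemma}\label{L4}
Given constants $0<\sigma_1\le\sigma_2$, there is a constant $L\ge1$ with the following property. Suppose that $\sigma_1\le\sh\le\sigma_2$ and
\begin{equation}\label{key}
mG(r)\ge\|\z\|^2\{N(r)+M(r)/4\}\quad\text{for all }r\in I=[r_*/L,Lr_*].
\end{equation}
Then $\rho$ and $\ell(\alpha)$ are at most $1-cn^{-3/5}$.
\end{lemma}
\begin{proof}
The quantity $\omega=K/s$ lies between two positive constants. Choose $L\ge\max(1,8\omega/b_s,2b_s/\omega)$ for all $\omega$ in that range, and put $\mu=M_*/(32L)\le r_*/32$.

We have $\omega\|\z\|^2=2K-2\omega/b_\epsilon\ge m-C$ and $N+M\le m$. By \eqref{key} and \eqref{scale}, on $I$,
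\begin{equation}\label{margin}
\omega G/2\ge N/2+4\mu-C\ge N/2+a_s+2\mu .
\end{equation}
Since $\sum h_iz_i^2\ge G/2$ and $N(r_*/L)\ge r_*$, it follows that
\[
\omega J(r_*/L)\ge r_*/4-\omega r_*/(Lb_s)\ge r_*/8>\mu .
\]
As $J$ decreases to $-\infty$, there are $r_2>r_1>r_*/L$ with $\omega J(r_1)=\mu$ and $\omega J(r_2)=\mu/2$.

\textbf{Step 1: $\phi(r)\le-\mu$ for all $r\ge r_1$.} First let $r_1\le r\le Lr_*$. The ratio $rS'/S=(G/2-J)/(s-J)$ is decreasing in $J$, and $J\le\mu/\omega$. So \eqref{margin} gives
\[
K\frac{rS'}S\ge K\frac{G/2-\mu/\omega}{s-\mu/\omega}\ge\frac{\omega G}2-\mu\ge\frac N2+a_s+\mu .
\]
Now let $r>Lr_*$. Since $Lr_*/b_s\le s$ for large $n$,
\[
K\frac{rS'}S\ge K\frac{Lr_*/b_s}{s+Lr_*/b_s}\ge\frac{\omega Lr_*}{2b_s}\ge r_*.
\]
Hence $\phi\le a_s-r_*/2\le-\mu$.

\textbf{Step 2: the posterior mass above $r_2$.} For $r\ge r_1$, we have $a_s+N/2\le Lr_*$. Thus $KrS'/S\le-\phi+Lr_*$, and Step 1 gives
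\[
-\phi\ge\frac\mu{\mu+Lr_*}\,K\frac{rS'}S\ge\frac\mu{2Lr_*}\,K\frac{rS'}S .
\]
Integrating with respect to $\log r$ and using $S(r_2)\le s$,
\[
\log\frac{f(r_1)}{f(r_2)}\ge\frac\mu{2Lr_*}\,K\,\frac{S(r_2)-S(r_1)}s=\frac{\mu^2}{4Lr_*}\ge cn^{1/5}.
\]
A probability density whose logarithm has slope at least $-K$ is bounded by $K$. So $f(r_2)\le\varepsilon_n$, where $\varepsilon_n=\exp(-cn^{1/5})$.

For $r\ge r_2$, we have $f(r)\le f(r_2)(r_2/r)^\mu$ and $S(r)\le sr/r_2$. Since $\mu\ge2$,
\[
\Pr(r>r_2\mid\Y)\le\varepsilon_n,\qquad\E[S(r)\bm1\{r>r_2\}\mid\Y]\le s\varepsilon_n .
\]

\textbf{Step 3: conclusion.} Let $\gamma=\mu/(2K)$, so that $cn^{-3/5}\le\gamma\le1/2$. For $r\le r_2$, we have $S(r)\le s(1-\gamma)$. By \eqref{rho}, $\rho\le1-\gamma+\varepsilon_n$.

Given $r\le r_2$, $\te$ is stochastically larger than a gamma variable with shape $k$ and rate $s(1-\gamma)$. Also, $(1-\gamma/4)/\sqrt{1-\gamma}\ge1+\gamma/8$. Therefore
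\[
\Pr\nolimits_{RSR}\{|U|>(1-\gamma/4)w_{NS}\mid\Y\}\le\Pr\nolimits_{NS}\{|U|>(1+\gamma/8)w_{NS}\mid\Y\}+\varepsilon_n\le\alpha-c\gamma+\varepsilon_n.
\]
The last step holds because the $t_{2k}$ densities and quantiles converge to normal ones. The right side is less than $\alpha$, so $\ell(\alpha)\le1-\gamma/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Under \eqref{truth}, $z_i=\sqrt{\theta_i}\,\xi_i$, where $\theta_i=\sigma_0+v_0d_i$ and the $\xi_i$ are independent standard normal variables. We use Lemma 1 of \citet{LM}. It states that, for $a_i\ge0$ and $x>0$, the sum $\sum a_i(\xi_i^2-1)$ is below $-2\|a\|_2\sqrt x$ with probability at most $e^{-x}$, and above $2\|a\|_2\sqrt x+2\|a\|_\infty x$ with probability at most $e^{-x}$.

\textbf{Part (1).} The event $E_1=\{m/2\le\|\xi\|^2\le2m\}$ fails with probability at most $e^{-cn}$. On $E_1$, $\sh$ is at least a constant $\sigma_1$. Also $S(1)\le Cn$, because $\theta_i\le C_0(1+d_i)$. Lemma~\ref{L3} then gives
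\begin{equation}\label{Bsig}
B^{-1/k}\le C_1/\sh
\end{equation}
for a constant $C_1$. Put $\sigma_2=\max(\sigma_1,4C_1)$. If $\sh>\sigma_2$, Theorem~\ref{T1} gives $\rho\le1/4$ and $\ell(\alpha)\le1/2$. Otherwise it suffices to verify \eqref{key}.

Both $g_i$ and $\theta_i$ are nondecreasing functions of $d_i$. Chebyshev's sum inequality, with weights $\xi_i^2$, gives
\begin{equation}\label{cheb}
\frac{G(r)}{\|\z\|^2}=\frac{\sum g_i\theta_i\xi_i^2}{\sum\theta_i\xi_i^2}\ge\frac{\sum g_i\xi_i^2}{\sum\xi_i^2}.
\end{equation}
So \eqref{key} holds on the event
\[
E_2=\Big\{m\sum g_i\xi_i^2\big/\|\xi\|^2\ge N(r)+M(r)/2\ \text{ for all }r\in I\Big\}.
\]

Fix $r\in I$. Then $\sum g_i=N+M$, $\sum g_i^2\le2N$ and $N\le m$. Outside an event of probability at most $2\exp(-cM^2/N)$,
\[
\sum g_i\xi_i^2\ge N+\frac{7M}8\qquad\text{and}\qquad\|\xi\|^2\le m\Big(1+\frac M{16N}\Big).
\]
These two inequalities give $m\sum g_i\xi_i^2/\|\xi\|^2\ge N+3M/4$. By \eqref{scale} and Lemma~\ref{L2}, $M^2/N\ge cn^{1/5}$ and $M/4\ge1$ on $I$.

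The difference between the two sides of the inequality in $E_2$ is $n$-Lipschitz in $\log r$. A union bound over a grid of spacing $1/n$ in $\log r$ therefore gives $\Pr(E_2^c)\le Cn\exp(-cn^{1/5})$. This proves part (1), on the event $E_1\cap E_2$.

\textbf{Part (2).} Let $U_0$ be the value of $U$ at the true coefficient. Since $\X^T\W=\bm0$, $U_0$ is $N(0,\sigma_0)$ and independent of $\z$. The half-widths are functions of $\z$. Hence, with $\Phi$ the standard normal distribution function,
\[
e_{RSR}-e_{NS}=2\,\E\big[\Phi(w_{NS}/\sqrt{\sigma_0})-\Phi(w_{RSR}/\sqrt{\sigma_0})\big].
\]
We have $w_{NS}\asymp\sqrt{\sh}$. On $E_1\cap E_2$, part (1) gives $w_{NS}-w_{RSR}\ge cn^{-3/5}$, while \eqref{Bsig} and Theorem~\ref{T1} give $w_{RSR}\le C$. The integrand is therefore at least $cn^{-3/5}$ on this event. The complement contributes at least $-2\exp(-cn^{1/5})$, which is negligible.

\textbf{Part (3).} Let $u_i=1-h_i$, with average $\bar u$. At least half of the $u_i$ equal one, so $\bar u\ge1/2$. The $u_i$ are monotone in $i$. Summation by parts and Kolmogorov's maximal inequality thus give $\sup_r|\sum u_i(\xi_i^2-1)|=O_P(\sqrt n)$. Since $v_0=0$, it follows that uniformly in $r$,
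\[
S(r)/s\ge\sum u_i\xi_i^2\big/\|\xi\|^2=\bar u+o_P(1).
\]
By Corollary~\ref{C1}, $-\log B\le Cn^{2/3}$ on $E_1$. Substituting in \eqref{f}, uniformly in $r$,
\[
\log f(r)\le a_s\log r+\frac12\sum\log\frac{u_i}{\bar u}+o_P(n)\le a_s\log r-\frac14\sum(u_i-\bar u)^2+o_P(n).
\]
The second step uses $(\log u)''\le-1$ on $(0,1]$.

Fix $R>0$. For $r\le R$, Lemma~\ref{L2} shows that at least $cn$ of the $u_i$ are bounded away from one. So the last sum is at least $c_Rn$ with $c_R>0$, and $\Pr(r\le R\mid\Y)\to0$ in probability. As $R$ is arbitrary, the left side of \eqref{KC} tends to infinity in probability. The right side is $s/(k-1)=O_P(1)$.
\end{proof}

\subsection{Proof of Corollary \ref{C2}}
\begin{proof}
Apply block inversion to $\Q$ on $\bm1^\perp$. It shows that $\W^T\Q^+\W-\F^{-1}$ is nonnegative definite, with rank at most $p-1$ and norm at most $\|\Q^+\|$. So we may write $\z=\z^\circ+\bm\zeta$, where $\z^\circ$ is distributed as under \eqref{truth}, $\bm\zeta$ is independent of $\z^\circ$, and $\E\|\bm\zeta\|^2\le v_0p\|\Q^+\|$.

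Since $0\le\tr\Q^+-\tr\F^{-1}\le2p\|\Q^+\|$, Lemmas~\ref{L1} and \ref{L2} show that $\Theta=\sum\theta_i$ satisfies $\Theta\asymp\tr\Q^+$ and $cn\le\Theta\le Cn^2$. Also $\max\theta_i=o(\Theta)$. Hence both $\|\z^\circ\|^2$ and $\|\z\|^2$ equal $\Theta(1+o_P(1))$. Passing to subsequences, we may assume that $\Theta/n$ tends to infinity or is bounded.

If $\Theta/n\to\infty$, then
\[
S(1)\le C+\sum(z_i^\circ)^2/(1+d_i)+\|\bm\zeta\|^2=o_P(\Theta).
\]
Lemma~\ref{L3} gives $B^{-1/k}\to0$ in probability, and Theorem~\ref{T1} gives both conclusions.

If $\Theta/n$ is bounded, then $\sh$ lies between two positive constants with probability tending to one. It remains to verify \eqref{key}. Let $G^\circ$ be $G$ computed from $\z^\circ$. By the inequality of \citet{And}, shifting a centered Gaussian vector cannot increase the probability of a symmetric convex set. So $G(r)$ is stochastically at least $G^\circ(r)$ for each $r$. Passing to a further subsequence, one of two cases holds for all $n$.

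\textbf{Case 1: $M\le N/2$ at $r=Lr_*$.} At this $r$, we have $\sum h_i^2\ge N/2$. Since $d_i=d_ih_i+rh_i$ and $rh_i^2\le d_ih_i$, it follows that $\tr\F^{-1}\le3\sum d_ih_i$. Thus $G^\circ(Lr_*)$ has mean at least $cn$ and variance $o(n^2)$. With probability tending to one, $G(Lr_*)\ge cn$, and then $G\ge cn$ on all of $I$. This gives \eqref{key}, because $N+M\le2Ln^{2/3}$ on $I$.

\textbf{Case 2: $M>N/2$ at $r=Lr_*$.} By \eqref{scale}, $M\ge cN$ on $I$. By \eqref{cheb} and the bound on $\Pr(E_2^c)$, for each $r\in I$ we have $mG^\circ(r)\ge\Theta(N+2M/5)$ with probability tending to one. The same then holds for $G(r)$. Apply this at the boundedly many points of a geometric grid in $I$, with ratio a constant close to one. Then \eqref{scale} and $M\ge cN$ give \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
\begin{proof}
Regard the half-widths as functions of $\z$. They are continuous, because the posterior densities of $U$ in Section B.1 are positive and jointly continuous in $(u,\z)$. Let $w_0=w_{NS}(\bm0)$. For every $\z$, we have $sT>1/b_\epsilon$ almost surely, so $w_{RSR}(\z)>w_0$.

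Put $D(\z)=\sum z_i^2/(1+d_iv_0/\sigma_0)$. By continuity and the compactness of $\{D\le1\}$, there is $\eta>0$ such that
\[
w_{RSR}(\z)^2+D(\z)\ge w_0^2+2\eta\quad\text{for all }\z .
\]
With $U_0$ as in Section B.4, $(U_0^2+D)/\sigma_0$ has a $\chi^2_{m+1}$ distribution. So, as $\sigma_0\to0$,
\[
e_{RSR}\le\Pr(U_0^2+D>w_0^2+2\eta)=\exp\Big\{-\frac{w_0^2+2\eta+o(1)}{2\sigma_0}\Big\}.
\]
On the other hand, $w_{NS}\to w_0$ in probability, so
\[
e_{NS}\ge\Pr(w_{NS}^2\le w_0^2+\eta)\Pr(U_0^2>w_0^2+\eta)=\exp\Big\{-\frac{w_0^2+\eta+o(1)}{2\sigma_0}\Big\}.
\]
The ratio $e_{RSR}/e_{NS}$ therefore tends to zero.
\end{proof}

\end{document}
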